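\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf On the critical Choquard equation in non-contractible domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem
$$-\Delta u+\lambda u=\Big(\int_\Omega\frac{|u(y)|^{2^*_\mu}}{|x-y|^\mu}dy\Big)|u|^{2^*_\mu-2}u\quad\mbox{in }\Omega\subset\R^N,$$
where $\lambda\ge0$ and $2^*_\mu$ is the upper Hardy-Littlewood-Sobolev critical exponent. For $\lambda=0$ we prove that every non-contractible smooth bounded open set carries a positive solution if and only if $\mu<N-2$. In this range this answers the Choquard version of a question of Brezis on the Bahri-Coron theorem. For $N\ge4$, $\mu<2$ and every $\lambda>0$ we prove that there are infinitely many solutions in every domain with nontrivial $\Z_2$-homology. No symmetry is assumed.
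\end{abstract}

\section{Introduction and main results}

Since the work of Brezis and Nirenberg \cite{BN}, two ways have been known to overcome Pohozaev's obstruction for the problem
\begin{equation}\label{loc}
-\Delta u=|u|^{2^*-2}u\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,\qquad 2^*=\tfrac{2N}{N-2}.
\end{equation}
One is to add a lower order term which decreases the energy. The other is to use the shape of $\Omega$. Coron \cite{Co} found a positive solution in domains with a small hole, and Bahri and Coron \cite{BC} found one whenever $H_k(\Omega;\Z_2)\neq0$ for some $k\ge1$. Brezis \cite{B} asked whether it is enough that $\Omega$ be non-contractible. To our knowledge this is still open. A second natural question is how many solutions the topology produces; see \cite{CF} for results in symmetric domains.

This paper treats both questions for the critical Choquard equation
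\begin{equation}\label{P}
\left\{\begin{array}{l}
\displaystyle-\Delta u+\lambda u=\Big(\int_\Omega\frac{|u(y)|^{p}}{|x-y|^\mu}dy\Big)|u|^{p-2}u\quad\mbox{in }\Omega,\\[2mm]
u\in H^1_0(\Omega),
\end{array}\right.\qquad p=2^*_\mu=\frac{2N-\mu}{N-2}.
\end{equation}
Here $N\ge3$, $0<\mu<N$, $\lambda\ge0$, and $\Omega\subset\R^N$ is a smooth bounded open set, not necessarily connected. Equations of this kind go back to the models of Pekar and Choquard; see the survey \cite{MV2}. Put
$$V_u=|x|^{-\mu}*|u|^p,\qquad D(u)=\int V_u|u|^p,\qquad S_{H,L}=\inf_{u\in D^{1,2}(\R^N)\setminus\{0\}}\frac{\int|\nabla u|^2}{D(u)^{1/p}},\qquad \ell=S_{H,L}^{\frac p{p-1}}.$$
We rely on the following known facts.

\begin{Prop}\label{known}
\begin{itemize}
\item[(1)] {\rm(Hardy-Littlewood-Sobolev, see \cite{LL}.)} Convolution with $|x|^{-\mu}$ is bounded from $L^q$ to $L^r$ if $1<q<r<\infty$ and $\frac1r=\frac1q-\frac{N-\mu}N$. In particular $|V_u|_{2N/\mu}\le C|u|_{2^*}^p$ and $D(u)\le C(N,\mu)|u|_{2^*}^{2p}$, where $C(N,\mu)$ denotes the sharp constant.
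\item[(2)] {\rm(See \cite{GY1}.)} $S_{H,L}=S\,C(N,\mu)^{-1/p}$, where $S$ is the Sobolev constant. It is attained by a multiple $U$ of $(1+|x|^2)^{-\frac{N-2}2}$ which solves $-\Delta U=V_UU^{p-1}$ and satisfies $\int|\nabla U|^2=D(U)=\ell$. It is not attained in $H^1_0(\Omega)$.
\item[(3)] {\rm(See \cite{DLQ}.)} Every continuous solution $u\ge0$, $u\not\equiv0$, of $u=(-\Delta)^{-1}(V_uu^{p-1})$ in $\R^N$ has the form $r^{\frac{N-2}2}U(x_0+rx)$.
\end{itemize}
\end{Prop}

Gao and Yang \cite{GY1,GY2} developed the first approach for the Choquard equation. They obtained solutions under linear, superlinear, nonlocal and sublinear perturbations which lower the energy. For recent work in this direction see \cite{Ga,WY}. In \eqref{P} the perturbation is absent or has the opposite sign. Thus the infimum of the associated quotient is not attained, and for $\lambda>0$ there is no nontrivial solution at all in a star-shaped domain.

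For $\lambda=0$, Goel, R\u adulescu and Sreenadh \cite{GRS} proved the analogue of Coron's theorem, and Ghimenti, Huang and Pistoia \cite{GHP} constructed a bubbling solution in pierced domains. The strongest result we know is due to Alghamdi and Chtioui \cite{AC}. It gives one positive solution under the Bahri-Coron hypothesis $H_k(\Omega;\Z_2)\ne0$. Infinitely many solutions have been constructed for related equations in $\R^N$ with symmetric potentials, see \cite{CYZ}.

The solutions of \eqref{P} are the critical points of
$$J(u)=\frac12\int_\Omega(|\nabla u|^2+\lambda u^2)-\frac1{2p}D(u).$$
The energy of one bubble is $c_*=\frac{p-1}{2p}\ell$. We call a solution \emph{positive} if it is nonnegative and nontrivial; it is then strictly positive if $\Omega$ is connected. Our first result removes the homological hypothesis.

\begin{thm}\label{T1}
Assume that $N\ge3$, $0<\mu<N-2$ and that $\Omega$ is not contractible. Then problem \eqref{P} has a positive solution with $J(u)<2c_*$, provided that either
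\begin{itemize}
\item[(1)] $\lambda=0$, or
\item[(2)] $\lambda>0$ and $\mu<2$.
\end{itemize}
\end{thm}

This covers domains that no homology group detects. An example is a regular neighbourhood in $\R^N$, $N\ge5$, of an acyclic finite $2$-complex with nontrivial fundamental group. The range of $\mu$ in (1) is optimal.

\begin{thm}\label{T2}
Assume that $N\ge3$, $N-2\le\mu<N$ and $\lambda=0$. If $\Omega$ is the union of two unit balls whose centres are far enough apart, then problem \eqref{P} has no positive solution.
\end{thm}

Our last result gives infinitely many solutions without symmetry, smallness or genericity assumptions on $\Omega$.

\begin{thm}\label{T3}
Assume that $N\ge3$ and $0<\mu<\min\{2,N-2\}$. Then problem \eqref{P} has a sequence of solutions with $J(u_n)\to\infty$, provided that either
\begin{itemize}
\item[(1)] $N\ge4$, $\lambda>0$ and $\tilde H_j(\Omega;\Z_2)\ne0$ for some $j\ge0$, or
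\item[(2)] $\lambda\ge0$ and $\Omega$ is not connected.
\end{itemize}
\end{thm}

We do not know whether (1) extends to $\lambda=0$ or to $N=3$. The set in Theorem \ref{T2} is disconnected, so Brezis' question for connected domains is not settled here when $\mu\ge N-2$, nor for \eqref{loc}.

The proofs rest on a comparison of exponents. A bubble of scale $s$ has $\int|u|^p\sim s^{\mu/2}$. Two distant bubbles therefore attract each other through the Riesz kernel with strength $s^\mu$, whatever their signs. The boundary condition costs only $s^{N-2}$, and the term $\lambda u$ costs about $s^2$ if $N\ge4$. In \cite{BC} a large number of bubbles is needed before the interaction wins. For $\mu<N-2$ two suffice, and homology can be replaced by a homotopy argument in the spirit of \cite{Co,BeC}. That the Riesz attraction ignores signs was used for subcritical nodal solutions by Ghimenti and Van Schaftingen \cite{GV}.

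Theorem \ref{T3} is harder, because sign-changing bubbles are not classified and their energies are unknown. We show that solutions of a subcritical approximation, of any sign and any bounded energy, can only blow up by concentrating entirely at one point. As in Devillanova and Solimini \cite{DS}, the tool is a local Pohozaev identity, but here the leading term is the nonlocal attraction. We then build a descending flow that preserves the set of concentrated functions. If there were no solutions of high energy, the projective space of $H^1_0(\Omega)$ would inherit cohomology classes from $\Omega\times\R P^m$ which it cannot carry.

We use the following notation.

\noindent$\bullet$ Functions are extended by zero, $|\cdot|_q$ is the $L^q(\R^N)$-norm, and $c,C$ are positive constants.

\noindent$\bullet$ $\|u\|^2=|\nabla u|_2^2+\lambda|u|_2^2$, $\Sigma=\{u\in H^1_0(\Omega):\|u\|=1\}$ and $Q(u)=\|u\|^2/D(u)^{1/p}$.

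\noindent$\bullet$ $u^{x,r}(y)=r^{\frac{N-2}2}u(x+ry)$. This rescaling preserves $|\nabla u|_2$, $|u|_{2^*}$ and $D(u)$.

\noindent$\bullet$ $\nu$ is the outer unit normal. We fix a small $\rho\in(0,\frac12)$ and set
$$\Omega_-=\{x\in\Omega:\dist(x,\partial\Omega)\ge4\rho\},\qquad\Omega_+=\{x:\dist(x,\Omega)<\rho\},$$
so that the inclusions $\Omega_-\subset\Omega\subset\Omega_+$ are homotopy equivalences. We also fix $a_0\in\Omega$ with $\dist(a_0,\partial\Omega)=2\rho$. For $a\in\Omega_-$ the balls $B_\rho(a)$ and $B_\rho(a_0)$ are disjoint and lie in $\Omega$.

Section 2 collects the analytic tools. Theorems \ref{T1} and \ref{T2} are proved in Section 3. Section 4 contains the blow-up analysis, and Section 5 the proof of Theorem \ref{T3}.

\section{Regularity and a local Pohozaev identity}

We need the slightly more general equation
\begin{equation}\label{G}
-\Delta u+\lambda u=W|u|^{p-2}u,\quad u\in D^{1,2}_0(\Pi),\qquad W(x)=\int_\Pi K(x,y)|u(y)|^pdy,
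\end{equation}
with $K(x,y)=w(x,y)|x-y|^{\e-\mu}$. Either $\Pi$ is smooth and bounded, $0\le\e<\mu$ and $w\in C^1(\overline\Pi\times\overline\Pi)$ is symmetric; or $\Pi$ is $\R^N$ or a half-space, $\lambda=\e=0$ and $w=1$.

\begin{lem}\label{reg}
If $u$ solves \eqref{G}, then $W$ is bounded and $u\in W^{2,q}_{loc}(\overline\Pi)$ for every $q<\infty$.
\end{lem}
\begin{proof}
As in \cite{MV1}, we view the equation as a linear one. Let $G$ be the Green operator of $-\Delta+\lambda$ in $\Pi$, whose kernel is at most $C|x-y|^{2-N}$. Put
$$T_{f,g}\phi=G\Big(f\int K(\cdot,y)g(y)\phi(y)dy\Big),\qquad H=|u|^{p-2}u\in L^a,\qquad a=\tfrac{2N}{N+2-\mu}.$$
Then $u=T_{H,H}u$. For $q$ near $2^*$, Proposition \ref{known}(1) and H\"older's inequality give $|T_{f,g}\phi|_q\le C|f|_a|g|_a|\phi|_q$.

Write $H=H_1+H_2$, with $|H_1|_a$ small and $H_2$ bounded with bounded support. Using an exponent slightly larger than $a$ for $H_2$, we see that $u-T_{H_1,H_1}u\in L^{2^*}\cap L^q$ for some $q>2^*$ close to $2^*$. Since $T_{H_1,H_1}$ is a contraction on both spaces, $u\in L^q$.

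Let $q_0=\frac{Np}{N-\mu}$. If $u\in L^q$ with $2^*<q<q_0$, the same inequalities give $u\in L^{q'}$, where
$$\tfrac1{2^*}-\tfrac1{q'}=(2p-1)\big(\tfrac1{2^*}-\tfrac1q\big),$$
as long as this defines a finite $q'$. After finitely many steps $u\in L^{2^*}\cap L^q$ with $q>q_0$, and so $W$ is bounded. Now $|\Delta u|\le C(|u|+|u|^{p-1})$ with $p<2^*$, and subcritical regularity theory applies.
\end{proof}

\begin{lem}\label{poh}
Let $u$ solve \eqref{G} and let $x^*\in\R^N$. Let $\eta\in C_c^\infty(\R^N)$ be radial about $x^*$, nonincreasing, and equal to $1$ near $x^*$. Write $dm=|u(x)|^p|u(y)|^pdxdy$. Then
\begin{equation}\label{PI}
\lambda\int\eta u^2+\frac12\int_{\partial\Pi}\eta\,(x-x^*)\cdot\nu\,|\nabla u|^2=\frac1p(\mathcal I+\mathcal E)+\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal I&=\frac{\mu-\e}4\iint(\eta(x)-\eta(y))\frac{|y-x^*|^2-|x-x^*|^2}{|x-y|^2}\,K\,dm,\\
\mathcal E&=\iint\eta(x)\Big(\frac\e2w+(x-x^*)\cdot\nabla_xw\Big)|x-y|^{\e-\mu}dm,\\
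|\mathcal R|&\le C\sup\big(|x-x^*||\nabla\eta|\big)\int_{\supp\nabla\eta}\Big(|\nabla u|^2+\frac{u^2}{|x-x^*|^2}+\lambda u^2+|W||u|^p\Big).
\end{align*}
\end{lem}
\begin{proof}
Take $x^*=0$ and multiply \eqref{G} by $\eta(x\cdot\nabla u+\frac{N-2}2u)$. The left side becomes
$$-\lambda\int\eta u^2-\frac12\int_{\partial\Pi}\eta\,x\cdot\nu|\nabla u|^2+\int\Big[\big(x\cdot\nabla u+\tfrac{N-2}2u\big)\nabla\eta\cdot\nabla u-\tfrac12(x\cdot\nabla\eta)(|\nabla u|^2+\lambda u^2)\Big].$$
Since $N-\frac{(N-2)p}2=\frac\mu2$, the right side becomes
$$-\frac1p\int|u|^p\Big[\eta\big(x\cdot\nabla W+\tfrac\mu2W\big)+(x\cdot\nabla\eta)W\Big].$$
The terms containing $\nabla\eta$ form $\mathcal R$. From $2x\cdot(x-y)=|x-y|^2+|x|^2-|y|^2$ we get
$$x\cdot\nabla_xK+\frac\mu2K=\frac{\mu-\e}2\,\frac{|y|^2-|x|^2}{|x-y|^2}K+\Big(\frac\e2w+x\cdot\nabla_xw\Big)|x-y|^{\e-\mu}.$$
Symmetrizing the first term in $x$ and $y$ gives \eqref{PI}. If $\mu\ge N-1$, we integrate by parts with $|x-y|^2$ replaced by $\theta+|x-y|^2$ in the kernel, symmetrize, and then let $\theta\to0$.
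\end{proof}

The factor multiplying $K$ in $\mathcal I$ is nonnegative and bounded. The bound does not change when $\eta$ is dilated about $x^*$.

To control the boundary term we move $x^*$ to one side of $\partial\Omega$, as in \cite{DS}. By smoothness there is $d_0>0$ such that, for $\pi\in\partial\Omega$, $0<d\le d_0$, $t\ge d$ and $x\in\partial\Omega\cap B_{20d}(\pi)$,
\begin{equation}\label{geo}
(x-\pi+t\nu(\pi))\cdot\nu(x)\ \ge\ 0\ \ge\ (x-\pi-t\nu(\pi))\cdot\nu(x).
\end{equation}
Indeed, $|(x-\pi)\cdot\nu(x)|\le Cd^2$ and $\nu(\pi)\cdot\nu(x)\ge\frac12$.

Testing \eqref{G} with $\chi^2u$, where $\chi$ is Lipschitz and $\Pi$ is bounded, gives
\begin{equation}\label{cac}
|\nabla(\chi u)|_2^2+\lambda|\chi u|_2^2=\int|\nabla\chi|^2u^2+\int\chi^2W|u|^p.
\end{equation}
Finally, we use a consequence of the improved Sobolev inequality of Palatucci and Pisante \cite[Theorem 1]{PP}, applied with the exponent $p<2^*$.

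\begin{lem}\label{bub}
For every $M$ there is $c>0$ with the following property. If $u\in D^{1,2}(\R^N)$, $|\nabla u|_2\le M$ and $|u|_{2^*}\ge1/M$, then $s^{-\mu/2}\int_{B_s(x)}|u|^p\ge c$ for some ball $B_s(x)$. Equivalently, $\int_{B_1}|u^{x,s}|^p\ge c$.
\end{lem}

\section{Positive solutions in non-contractible domains}

Until the proof of Theorem \ref{T2} we work under the assumptions of Theorem \ref{T1}. Let $Q^+(u)=D(u^+)^{-1/p}$ for $u\in\Sigma$ with $u^+\ne0$.

\begin{lem}\label{PS}
Suppose that $Q^+$ has a Palais-Smale sequence at a level in $(S_{H,L},2^{1-1/p}S_{H,L})$. Then \eqref{P} has a positive solution with $J(u)<2c_*$.
\end{lem}
\begin{proof}
We follow Struwe's argument \cite{St}. Multiplying by constants, we obtain $u_n$ with
$$\|u_n\|^2=D(u_n^+)\to L\in(\ell,2\ell),\qquad-\Delta u_n+\lambda u_n-V_{u_n^+}(u_n^+)^{p-1}\to0\ \mbox{ in }H^{-1}.$$
Testing with $u_n^-$ shows that we may assume $u_n\ge0$. A weak limit $u$ solves \eqref{P}, as in \cite[Lemma 2.2]{GY2}, and $\|u\|^2<2\ell$. If $u\ne0$ we are done.

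Suppose $u=0$. By Lemma \ref{bub}, some rescalings $v_n=u_n^{x_n,s_n}$ converge weakly to $v\ne0$, and $s_n\to0$ because $|u_n|_p\to0$. Along a subsequence the rescaled domains converge to $\R^N$ or to a half-space. Call the limit $\Pi$. Then $v\ge0$ solves \eqref{G} in $\Pi$, so $|\nabla v|_2^2=D(v)\ge\ell$.

The nonlocal Brezis-Lieb lemma \cite{GY1} gives $D(v_n)=D(v)+D(v_n-v)+o(1)$. Hence $|\nabla(v_n-v)|_2^2$ and $D(v_n-v)$ have the same limit $b=L-|\nabla v|_2^2<\ell$. As $b\ge S_{H,L}b^{1/p}$, we get $b=0$ and $|\nabla v|_2^2=L>\ell$. By Lemma \ref{reg} and Proposition \ref{known}(3), $\Pi$ is not $\R^N$.

So $\Pi$ is a half-space. Apply Lemma \ref{poh} with $x^*\in\Pi$ and dilate $\eta$ to infinity. Then $\mathcal E=0$, $\mathcal I\to0$ by dominated convergence, and $\mathcal R\to0$ by Hardy's inequality. Since $(x-x^*)\cdot\nu$ is a positive constant on $\partial\Pi$, we obtain $\nabla v=0$ on $\partial\Pi$. This contradicts Hopf's lemma.
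\end{proof}

Let $\zeta\in C_c^\infty(B_\rho)$ be radial, with $0\le\zeta\le1$ and $\zeta=1$ on $B_{\rho/2}$. Put $U_s=s^{-\frac{N-2}2}U(\cdot/s)$, $\phi_s=\zeta U_s$ and $\phi_{s,a}=\phi_s(\cdot-a)$.

\begin{lem}\label{two}
As $s\to0$, $Q(\phi_s)=S_{H,L}+o(s^\mu)$. For small $s$,
$$\max\big\{Q(t_1\phi_{s,a}+t_2\phi_{s,a_0}):\ a\in\Omega_-,\ t_1,t_2\ge0,\ t_1^2+t_2^2=1\big\}<2^{1-1/p}S_{H,L}.$$
\end{lem}
\begin{proof}
By \cite{BN}, $|\nabla\phi_s|_2^2=\ell+O(s^{N-2})$ and $|\phi_s|_2^2=O(s^{N-2}+s^2|\log s|)$. The equation for $U$ shows that $V_U$ is a multiple of $U^{2^*-p}$. Therefore
$$0\le\ell-D(\phi_s)\le2\int_{|x|>\rho/2}V_{U_s}U_s^p=C\int_{|x|>\rho/2}U_s^{2^*}=O(s^N).$$
Our assumptions on $\mu$ and $\lambda$ now give the first claim.

Let $u=t_1\phi_{s,a}+t_2\phi_{s,a_0}$. The two supports are disjoint, so $\|u\|=\|\phi_s\|$. Since $\int\phi_s^p\ge cs^{\mu/2}$ and $\Omega$ is bounded,
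$$\frac{D(u)}{D(\phi_s)}\ge t_1^{2p}+t_2^{2p}+cs^\mu(t_1t_2)^p\ge2^{1-p}+c's^\mu$$
for small $s$. Here we used that $t_1^{2p}+t_2^{2p}\ge2^{1-p}$, with a fixed gap when $t_1t_2\le\frac14$. Hence
$$Q(u)\le(S_{H,L}+o(s^\mu))(2^{1-p}+c's^\mu)^{-1/p}<2^{1-1/p}S_{H,L}.\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Let $\beta(u)=|\nabla u|_2^{-2}\int x|\nabla u|^2$. If $Q^+(u_n)\to S_{H,L}$, then by Proposition \ref{known} the sequence $u_n$ is minimizing for the Sobolev quotient. By \cite{L}, a subsequence concentrates at one point of $\overline\Omega$. So there is $\theta>0$ such that $\beta$ maps $\{Q^+\le S_{H,L}+\theta\}$ into $\Omega_+$.

Fix $s$ so small that Lemma \ref{two} holds and $Q(\phi_s)\le S_{H,L}+\theta$. Let $b$ be the maximum in that lemma. For $a\in\Omega_-$ and $0\le t\le\frac\pi2$ set
$$h_t(a)=\|\phi_s\|^{-1}(\cos t\,\phi_{s,a}+\sin t\,\phi_{s,a_0})\in\Sigma.$$

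Suppose the theorem fails. By Lemma \ref{PS}, $Q^+$ has no Palais-Smale sequence at any level in $(S_{H,L},b]$. The deformation lemma gives a flow $\gamma_\tau$, along which $Q^+$ does not increase, such that $\gamma_1$ maps $\{Q^+\le b\}$ into $\{Q^+\le S_{H,L}+\theta\}$.

The map $\beta h_0$ is the inclusion $\Omega_-\to\Omega_+$. The maps $\beta\gamma_\tau h_0$, followed by $\beta\gamma_1h_t$, take values in $\Omega_+$ and deform this inclusion to a constant. As the inclusion is a homotopy equivalence, $\Omega$ is contractible. This is a contradiction.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Let $\Omega=B^1\cup B^2$, with centres at distance $L\ge4$, and let $u\ge0$ be a solution. Set
$$m_i=\int_{B^i}u^p,\qquad F_i=\int_{B^i}V_uu^{p-1}=\int_{\partial B^i}|\nabla u|.$$
Apply Lemma \ref{poh} with $x^*$ the centre of $B^i$, $\eta=1$ near $\overline{B^i}$ and $\eta=0$ near the other ball. Then $\mathcal E=\mathcal R=0$, so
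\begin{equation}\label{Fm}
F_i^2\le C\int_{\partial B^i}|\nabla u|^2\le CL^{-\mu}m_1m_2,
\end{equation}
with $C$ independent of $L$ and $u$.

We claim that $m_i\le CF_i$. Let $G$ be the Green operator of $-\Delta$ in $B^i$, and $g=G(u^{p-1})\ge0$. Since $\mu\ge N-2$, the kernel of $G$ is at most $C|x-y|^{-\mu}$. Thus
$$\int_{B^i}u^pg=\int_{B^i}u^{p-1}G(u^p)\le CF_i.$$
Since $t\mapsto t/(1+t)$ is concave and bounded by $1$,
$$F_i\ge\int_{B^i}(-\Delta u)\frac g{1+g}=\int_{B^i}u\Big(-\Delta\frac g{1+g}\Big)\ge\int_{B^i}\frac{u^p}{(1+g)^2}.$$
The claim follows from $1\le g+4(1+g)^{-2}$.

Together with \eqref{Fm}, it gives $m_1^2+m_2^2\le CL^{-\mu}m_1m_2$. For large $L$ this forces $u=0$.\hfill$\Box$

\section{Blow-up occurs at a single point}

From now on $0<\mu<\min\{2,N-2\}$, so $p>2$. After a dilation, which multiplies $\lambda$ by a positive constant, we may assume $\operatorname{diam}\Omega\le1$. Then $|x-y|^{\e-\mu}\le|x-y|^{-\mu}$ on $\Omega\times\Omega$.

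The first lemma says that where a solution is weakly small, it is negligible compared with its Riesz potential.

\begin{lem}\label{flux}
Let $v_n\neq0$ be bounded in $D^{1,2}(\R^N)$ and satisfy
$$|v_n|\le C|x|^{2-N}*(V_{v_n}|v_n|^{p-1}),\qquad\kappa_n:=\int\frac{|v_n|^p}{(1+|y|^2)^{\mu/2}}dy\to0.$$
Then $\|v_n\|_{L^2(B_R)}=o(\kappa_n)$ for every $R$.
\end{lem}
\begin{proof}
By Fubini's theorem, $|v_n(x)|\le C\int|v_n(z)|^pg_{n,z}(x)dz$, where
$$g_{n,z}(x)=\int|x-y|^{2-N}|y-z|^{-\mu}|v_n(y)|^{p-1}dy.$$
By Minkowski's inequality it is enough to show that $\sup_z(1+|z|)^\mu\|g_{n,z}\|_{L^2(B_R)}\to0$. We split the integral at $|y|=L\ge2R+2$.

The functions $|v_n|^{p-1}$ are bounded in $L^a$, $a=\frac{2N}{N+2-\mu}$. The conjugate exponent is $t=\frac{2N}{N-2+\mu}$. Because $\mu<N-2$, we have $\mu t<N<(N-2)t$. So for $x\in B_R$ the part $|y|>L$ is at most
$$C\big\||y|^{2-N}|y-z|^{-\mu}\big\|_{L^t(|y|>L)}\le CL^{-\frac{N-2-\mu}2}(1+|z|)^{-\mu}.$$
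To see the last inequality, treat separately the region $|y-z|\ge\frac14(1+|z|)$ and its complement, in which $|y|$ is comparable to $1+|z|$.

For the part $|y|<L$, choose $q$ with
$$\tfrac{N+2+\mu}{2N}<\tfrac1q<\min\big\{1,\tfrac12+\tfrac2N\big\},$$
which is possible since $\mu<\min\{2,N-2\}$. The Newton potential is bounded from $L^q(B_L)$ to $L^2(B_R)$. Write $\frac1q=\frac1b+\frac1{b'}$ with $b<N/\mu$ and $b'<a$. The $L^2(B_R)$-norm of this part is at most
$$C_L\big\||\cdot-z|^{-\mu}\big\|_{L^b(B_L)}\big\||v_n|^{p-1}\big\|_{L^{b'}(B_L)}\le C_L(1+|z|)^{-\mu}\,o(1),$$
because $v_n\to0$ in $L^p_{loc}$ and $(p-1)b'<2^*$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{Prop}\label{one}
Let $u_n$ be bounded in $H^1_0(\Omega)$ and solve \eqref{G} in $\Omega$, with $\e=\e_n\to0$ and weights $w_n$ such that $\|w_n-1\|_{C^1}\le C\e_n$. Then, along a subsequence, one of the following holds:
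\begin{itemize}
\item[(1)] $u_n$ converges strongly to a solution of \eqref{P};
\item[(2)] there is $\bar x\in\overline\Omega$ such that $u_n\to0$ in $L^{2^*}(\Omega\setminus B_r(\bar x))$ for every $r>0$.
\end{itemize}
\end{Prop}
\begin{proof}
We pass to subsequences freely and assume $\frac12\le w_n\le2$. By \cite{L}, $u_n\rightharpoonup u_0$ and $|u_n|^{2^*}dx$ converges weakly to $|u_0|^{2^*}dx$ plus a purely atomic measure. If there are no atoms, then $u_n\to u_0$ in $L^{2^*}$. The right side of \eqref{G} then converges in $L^{2N/(N+2)}$, and (1) holds. If $u_0=0$ and there is one atom, (2) holds.

We must exclude the remaining case: there is an atom, and either $u_0\ne0$ or there is a second atom. Let $\sigma^0$ be the weak limit of the probability measures $|u_n|_p^{-p}|u_n|^pdx$. In this case we can choose an atom $\bar x$ such that
\begin{equation}\label{nd}
\sigma^0\ne\delta_{\bar x}.
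\end{equation}

\emph{Step 1: a bubble at $\bar x$.} Cut off $u_n$ on balls centred at $\bar x$ whose radii tend to zero slowly. The resulting functions are bounded in $D^{1,2}$ and do not tend to zero in $L^{2^*}$. Lemma \ref{bub} gives $x_n\to\bar x$ and $s_n\to0$ with
\begin{equation}\label{mass}
s_n^{-\mu/2}\int_{B_{s_n}(x_n)}|u_n|^p\ge c.
\end{equation}
For any $r>0$, the function $v=u_n^{x_n,r}$ solves \eqref{G} in $(\Omega-x_n)/r$, with $\lambda r^2$ in place of $\lambda$ and with kernel
\begin{equation}\label{ker}
K(y,y')=w_n(x_n+ry,x_n+ry')\,(r|y-y'|)^{\e_n}|y-y'|^{-\mu}.
\end{equation}
In particular $0\le W\le2V_v$ and $|v|\le C|y|^{2-N}*(W|v|^{p-1})$.

We claim that $s_n^{\e_n}\ge c$. Otherwise, take $r=s_n$ and split $W$ according to $|y-y'|\le L$ or $|y-y'|>L$. The first part has $L^{2N/\mu}$-norm at most $C(s_nL)^{\e_n}\to0$. The second is at most $CL^{-\mu/2}$ by H\"older's inequality. So $W|v|^{p-1}$, which is bounded in $L^{2N/(N+2)}$, tends weakly to zero. Then $|u_n^{x_n,s_n}|\rightharpoonup0$, contrary to \eqref{mass}.

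\emph{Step 2: the choice of scale.} Let $r_n\in[s_n,1]$ minimize
$$\mathcal V_n(r)=\int|u_n|^p\Big(\frac r{r^2+|x-x_n|^2}\Big)^{\mu/2}dx,$$
and put $\kappa_n=\mathcal V_n(r_n)$. For fixed $r$, $\mathcal V_n(r)$ converges to the same expression for $u_0$ and $\bar x$. That expression tends to $0$ with $r$, since the weight tends weakly to $0$ in $L^{2N/\mu}$. Hence $\kappa_n\to0$. By \eqref{mass}, $\kappa_n\ge c(s_n/r_n)^{\mu/2}$, so $r_n/s_n\to\infty$.

Let $v_n=u_n^{x_n,r_n}$ and $\Omega_n=(\Omega-x_n)/r_n$. The measures
$$\sigma_n=\kappa_n^{-1}|v_n|^p(1+|y|^2)^{-\mu/2}dy$$
have mass one and converge weakly to a probability measure $\sigma$ on $\R^N\cup\{\infty\}$. The minimality of $r_n$ gives
$$\int\Big(\frac{t(1+|y|^2)}{t^2+|y|^2}\Big)^{\mu/2}d\sigma\ge1$$
for $0<t<1$, and also for $t>1$ if $r_n\to0$.

Letting $t\to0$, we see that $\sigma$ is not a Dirac mass at $\infty$ or at a point $y\ne0$. If $r_n\to0$, the choice $t=2$ shows that $\sigma\ne\delta_0$. If $r_n$ has a positive limit, then $\sigma$ is a rescaling of $\sigma^0$ times a positive continuous weight, and $\sigma\ne\delta_0$ by \eqref{nd}. Thus $\supp\sigma$ has at least two points. Fix $z\in\R^N\cap\supp\sigma$. For all small $d>0$,
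\begin{equation}\label{sides}
\sigma(B_{d/2}(z))>0,\qquad\sigma(\{10d<|y-z|\le\infty\})>0.
\end{equation}

\emph{Step 3: the cut-off.} If $\dist(z,\partial\Omega_n)$ stays away from $0$, put $y_n^*=z$ and take $d$ so small that $B_{4d}(z)$ misses $\partial\Omega_n$. Otherwise take $\pi_n\in\partial\Omega_n$ with $\pi_n\to z$, and put $y_n^*=\pi_n+d\nu(\pi_n)$. By \eqref{geo} and $r_n\le1$, for small $d$ we have in both cases
\begin{equation}\label{sign}
(y-y_n^*)\cdot\nu\le0\quad\mbox{on }\partial\Omega_n\cap B_{4d}(y_n^*).
\end{equation}
We also take $d$ so small that $4d\|\nabla w_n\|_\infty\le\e_n/4$.

Divide $\{3d<|y-y_n^*|<4d\}$ into $j$ concentric shells of equal width. One of them, $A_n$, satisfies $\int_{A_n}|v_n|^{2^*}\le C/j$. Let $\eta$ be radial about $y_n^*$ and decrease from $1$ to $0$ within the middle third of $A_n$. Let $\chi$ be a cut-off supported in $A_n$ and equal to $1$ on that middle third. If $j$ is fixed large enough, then
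$$\int\chi^2W|v_n|^p\le|W|_{2N/\mu}\|v_n\|_{L^{2^*}(A_n)}^{p-2}|\chi v_n|_{2^*}^2\le\tfrac12|\nabla(\chi v_n)|_2^2.$$

\emph{Step 4: the contradiction.} Apply Lemma \ref{poh} to $v_n$, with centre $y_n^*$. By the last inequality, \eqref{cac} and Lemma \ref{flux},
$$|\mathcal R|+\lambda r_n^2\int\eta v_n^2\le C\int_{B_{4d}(y_n^*)}v_n^2=o(\kappa_n^2).$$
The boundary term is nonpositive by \eqref{sign}, and $\mathcal E\ge0$ by the choice of $d$. Hence $\mathcal I\le o(\kappa_n^2)$.

The integrand of $\mathcal I$ is nonnegative. For $y\in B_{2d}(y_n^*)$ and $y'\notin B_{4d}(y_n^*)$ we have
$$\eta(y)-\eta(y')=1,\qquad\frac{|y'-y_n^*|^2-|y-y_n^*|^2}{|y-y'|^2}\ge\frac13,\qquad K(y,y')\ge c(1+|y'|^2)^{-\mu/2}.$$
The last bound follows from \eqref{ker} and $r_n^{\e_n}\ge s_n^{\e_n}\ge c$. By \eqref{sides} we get $\mathcal I\ge c\kappa_n^2$, a contradiction.
\end{proof}

\section{Infinitely many solutions}

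We keep the conventions of Section 4. In case (1) of Theorem \ref{T3} let $\Xi(x)=x$. In case (2) let $\Xi$ be the indicator function of one component of $\Omega$. For $0<\e<\mu$ and $u\ne0$ define
$$V_{\e,u}=|x|^{\e-\mu}*|u|^p,\qquad D_\e(u)=\int V_{\e,u}|u|^p,\qquad Q_\e(u)=\frac{\|u\|^2}{D_\e(u)^{1/p}}\ge Q(u).$$
Let $d\omega_u=D_\e(u)^{-1}V_{\e,u}|u|^pdx$, a probability measure. The mean and the variance of $\Xi$ are
$$\beta(u)=\int\Xi\,d\omega_u,\qquad\Phi(u)=\int|\Xi-\beta(u)|^2d\omega_u.$$
They depend on $\e$, and they are even and homogeneous of degree zero. Since $\e>0$, the exponent $p$ is subcritical for the new kernel. So $D_\e$ and $\Phi$ are of class $C^1$ on $H^1_0(\Omega)\setminus\{0\}$. They and their derivatives converge along every sequence that converges weakly to a nonzero limit.

Write $\psi=|\Xi-\beta(u)|^2$ and $\delta=\Phi(u)$. The variation of $\beta$ does not contribute to $\Phi'$, and
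\begin{equation}\label{dPhi}
\Phi'(u)\varphi=\frac p{D_\e(u)}\iint\frac{\psi(x)+\psi(y)-2\delta}{|x-y|^{\mu-\e}}|u(y)|^p|u(x)|^{p-2}u(x)\varphi(x)\,dxdy.
\end{equation}

Let $f=\log Q_\e$. We call $u$ \emph{$(\e,\delta)$-stationary} if either
\begin{itemize}
\item $f'(u)=0$ and $\Phi(u)\ge\delta$ (we then set $\tau=0$), or
\item $f'(u)+\frac{2\tau}p\Phi'(u)=0$ for some $\tau>0$, and $\Phi(u)=\delta$.
\end{itemize}
After the normalization $\|u\|^2=D_\e(u)$, such a function solves \eqref{G} with
\begin{equation}\label{w}
w(x,y)=1-\tau(\psi(x)+\psi(y)-2\delta),
\end{equation}
and $\|u\|^2=Q_\e(u)^{p/(p-1)}$. In case (2) the weight is locally constant. The next lemma bounds the multiplier.

\begin{lem}\label{bar}
For every $E$ there is $\delta_0>0$ with the following property. If $0<\delta\le\delta_0$ and $u$ is $(\e,\delta)$-stationary with $Q_\e(u)\le E$, then $\tau\le\e/(4\delta)$ in case (1), and $\tau=0$ in case (2).
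\end{lem}
\begin{proof}
Assume $\tau>0$ and normalize $u$. Write $D=D_\e(u)$, $V=V_{\e,u}$ and $\omega=\omega_u$. Constants may depend on $E$, $\lambda$ and $\Omega$, but not on $\e,\delta,\tau$.

Let $\varrho^2\ge4\delta$, and let $\chi$ be Lipschitz on $\overline\Omega$ and vanish where $\psi<\varrho^2$. Where $\chi(x)\ne0$ we have $w(x,y)\le1-\frac\tau2\psi(x)$. Also $\omega(\{\psi\ge\varrho^2\})\le\delta/\varrho^2$. By H\"older's inequality,
\begin{equation}\label{small}
\int\chi^2V|u|^p\le\Big(\frac{D\delta}{\varrho^2}\Big)^{1-\frac2p}\Big(\int V|\chi u|^p\Big)^{\frac2p}\le\theta|\nabla(\chi u)|_2^2,\qquad\theta=C\Big(\frac\delta{\varrho^2}\Big)^{1-\frac2p}.
\end{equation}
Hence \eqref{cac} gives
\begin{equation}\label{tail}
(1-\theta)|\nabla(\chi u)|_2^2+\lambda|\chi u|_2^2+\frac{\tau D}2\int\chi^2\psi\,d\omega\le\int|\nabla\chi|^2u^2.
\end{equation}

\emph{Case (2).} The function $\Xi$ splits $\Omega$ into two parts. Let $\chi$ be the indicator of the part with smaller $\omega$-measure. There $\psi\ge\frac14$. For small $\delta$, \eqref{tail} with $\varrho=\frac12$ gives $\chi u=0$. Then $\Phi(u)=0$, a contradiction.

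\emph{Case (1).} Put $a=\beta(u)$ and $d=d_0$. There is $a'\in\overline\Omega$ with $|a-a'|\le\sqrt\delta\le d$. If $\dist(a',\partial\Omega)>6d$, let $x^*=a'$. Otherwise let $x^*=a'-d\nu(\pi)$, where $\pi$ is a boundary point nearest to $a'$. Take $\eta=1$ on $B_{3d}(x^*)\supset B_d(a)$, with support in $B_{4d}(x^*)$. By \eqref{geo}, the boundary term in \eqref{PI} is nonnegative. Set
$$A=\{|x-a|\ge d\},\qquad\mathcal T=\int_A(|\nabla u|^2+u^2)+(1+\tau)D\,\omega(A).$$

The integrand of $\mathcal I$ vanishes unless $x$ or $y$ lies in $A$, and $|w|\le C(1+\tau)$. So $|\mathcal I|+|\mathcal R|\le C\mathcal T$. By the definitions of $\beta$ and $\Phi$,
$$\iint K\,dm=D,\qquad\int(x-x^*)\cdot(x-a)\,d\omega=\delta.$$
Therefore $\mathcal E=\frac\e2D-2\tau\delta D+O(\mathcal T)$, and \eqref{PI} yields
\begin{equation}\label{main}
\lambda|u|_2^2+\frac2p\tau\delta D\le\frac\e{2p}D+C\mathcal T.
\end{equation}
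It remains to show that $C\mathcal T\le\lambda|u|_2^2$ for small $\delta$.

First take $\varrho=d/2$ and $\chi=1$ on $A$ in \eqref{small} and \eqref{tail}. This gives
$$\mathcal T\le C\int_{|x-a|>d/2}u^2.$$
Next take $\chi=(|x-a|-\varrho)^+$ with $\delta^{1/4}\le\varrho\le\delta^{1/8}$. Then $\theta\le\theta_\delta:=C\delta^{\frac12-\frac1p}$. Since $N\ge4$, the constant in Hardy's inequality is at least $1$, so
$$|\nabla(\chi u)|_2^2\ge\int\frac{\chi^2u^2}{|x-a|^2}\ge\int_{|x-a|>\varrho}\Big(1-\frac{2\varrho}{|x-a|}\Big)u^2.$$
Inserting this in \eqref{tail}, we obtain
$$\lambda\frac{d^2}{16}\int_{|x-a|>d/2}u^2\le\lambda|\chi u|_2^2\le\theta_\delta|u|_2^2+2\int_{|x-a|>\varrho}\frac\varrho{|x-a|}u^2.$$
Average over $\varrho\in[\delta^{1/4},\delta^{1/8}]$ with respect to $d\varrho/\varrho$. The right side becomes at most $(\theta_\delta+16/|\log\delta|)|u|_2^2$. As $\lambda>0$, we get $C\mathcal T\le\lambda|u|_2^2$ for small $\delta$, and \eqref{main} gives $\tau\delta\le\e/4$.
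\end{proof}

\begin{lem}\label{def}
Let $0<\delta<\frac14$. Suppose that no $(\e,\delta)$-stationary function satisfies $E_0\le Q_\e\le E_1$. Then there are an odd flow $\gamma_t$ on $\Sigma$ and $T>0$ such that $Q_\e$ does not increase along the flow, the set $\{\Phi\le\delta\}$ is positively invariant, and
$$\gamma_T(\{Q_\e\le E_1\})\subset\{Q_\e\le E_0\}\cup\{\Phi\le\delta\}.$$
\end{lem}
\begin{proof}
First, $\Phi'(u)\ne0$ whenever $\Phi(u)=\delta$. Indeed, by \eqref{dPhi} and symmetry,
$$\Phi'(u)[(\psi-\delta)u]=\frac p{2D_\e(u)}\iint\frac{(\psi(x)+\psi(y)-2\delta)^2}{|x-y|^{\mu-\e}}\,dm.$$
This vanishes only if $\psi=\delta$ a.e.\ on $\{u\ne0\}$. In case (1) the set $\{\psi=\delta\}$ is a sphere. In case (2), $\psi$ takes the values $\beta^2$ and $(1-\beta)^2$, while $\delta=\beta(1-\beta)\in(0,\frac14)$. In both cases the integral is positive.

The gradients of $f$ and $\Phi$ are tangent to $\Sigma$. For $\sigma>0$, let $\mathcal G(u)$ be the segment $[\nabla f(u),\nabla\Phi(u)]$ if $|\Phi(u)-\delta|\le\sigma$, and the point $\nabla f(u)$ if $\Phi(u)>\delta+\sigma$. We claim that, for small $\sigma$,
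$$\dist(0,\mathcal G(u))\ge\sigma\quad\mbox{on }\ \mathcal O=\{u\in\Sigma:E_0-\sigma<Q_\e<E_1+\sigma,\ \Phi>\delta-\sigma\}.$$
If not, letting $\sigma\to0$ we find $u_n\rightharpoonup u$ and $t_n\to t\in[0,1]$ with
$$(1-t_n)\nabla f(u_n)+t_n\nabla\Phi(u_n)\to0.$$
Here $u\neq0$ because $Q_\e(u_n)$ is bounded. Moreover $\Phi(u)\ge\delta$, with equality if $t>0$. The case $t=1$ would give $\Phi'(u)=0$. So $t<1$. Since $\nabla f(u_n)-2u_n$ converges strongly, so does $u_n$. Then $u$ is stationary and $E_0\le Q_\e(u)\le E_1$, a contradiction.

Thus at each $u\in\mathcal O$ there is a unit tangent vector whose scalar product with every element of $\mathcal G(u)$ is at most $-\sigma$. A partition of unity and a cut-off give an odd, bounded, locally Lipschitz tangent field $X$ on $\Sigma$ with
\begin{itemize}
\item $f'X\le0$ everywhere;
\item $f'X\le-\sigma/2$ where $E_0\le Q_\e\le E_1$ and $\Phi\ge\delta$;
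\item $\Phi'X\le0$ where $|\Phi-\delta|<\sigma/2$.
\end{itemize}
The flow of $X$ has the required properties for $T>\frac2\sigma\log(E_1/E_0)$.
\end{proof}

Although compactness fails, the sublevel sets of $Q$ have finite genus.

\begin{lem}\label{gen}
For every $E$ there are $m$ and an odd continuous map from $\{u\in\Sigma:Q(u)\le E\}$ to $\R^m\setminus\{0\}$.
\end{lem}
\begin{proof}
For a dyadic cube $I$ put $l_I(u)=|I|^{\frac1{2^*}-1}\int_Iu$. Then $|l_I(u)|\le|u|_{2^*}$.

There is $\theta>0$ such that $\sup_I|l_I(u)|>\theta$ on our set. Otherwise the supremum tends to zero along a sequence $u_n$, with $|u_n|_{2^*}\ge c$. By Lemma \ref{bub}, some rescalings $u_n^{x_n,s_n}$ have a weak limit $v\ne0$. We may take $s_n$ to be a power of $2$ and $x_n\in s_n\Z^N$. Then $v$ has mean zero on every dyadic cube of side at most $1$, which is absurd.

Let $Mu$ be the dyadic maximal function. If $I$ has side $2^{-k}$ and $|l_I(u)|>\theta$, then $Mu>\theta2^{kN/2^*}$ on $I$. So the number of cubes with $|l_I(u)|>\theta$ is at most
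$$\sum_{k\in\Z}2^{kN}\big|\{Mu>\theta2^{kN/2^*}\}\big|\le C\theta^{-2^*}|Mu|_{2^*}^{2^*}\le m,$$
for an integer $m$ independent of $u\in\Sigma$. Choose distinct numbers $t_I\in(0,1)$. The map
$$u\mapsto\sum_I\operatorname{sgn}(l_I(u))\,(|l_I(u)|-\theta)^+\,(1,t_I,\dots,t_I^{m-1})$$
is odd and continuous. The sum has between $1$ and $m$ nonzero terms, so it does not vanish, by Vandermonde's determinant.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
A nontrivial solution satisfies $J=\frac{p-1}{2p}Q^{p/(p-1)}$. Suppose, for contradiction, that there is $E_0>0$ with $Q<E_0$ for all nontrivial solutions.

We use $\Z_2$ coefficients. Let $\PP=\Sigma/\{\pm1\}$, and let $\alpha\in H^1(\PP)$ be the class of the double cover. By Lemma \ref{gen} there is $m$ such that
\begin{equation}\label{van}
\alpha^m=0\quad\mbox{on }\{Q<E_0+1\}\subset\PP.
\end{equation}
Let $\mathcal N$ be the $\rho$-neighbourhood of $\Xi(\Omega)$. In both cases of the theorem there are $j\ge0$, $z\in\tilde H_j(\Omega_-)$ and $\xi\in H^j(\mathcal N)$ with $\langle\xi,\Xi_*z\rangle=1$.

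\emph{Step 1: a test family.} Fix a subspace $Y\subset C_c^\infty(B_1)$ of dimension $m+1$. For $\phi\in Y$ and $0<r\le\rho$, put $\phi_a=r^{-\frac{N-2}2}\phi((\cdot-a)/r)$. Define
$$h_t:\Omega_-\times\PP(Y)\to\PP,\qquad h_t(a,[\phi])=[(1-t)\phi_a+t\phi_{a_0}],\qquad0\le t\le1.$$
The two supports are disjoint, so $Q(h_t(a,[\phi]))\le4(|\nabla\phi|_2^2+\lambda|\phi|_2^2)D(\phi)^{-1/p}$. Hence there is $E_1>E_0$, independent of $r$, such that $Q\circ h_t\le E_1-1$.

Let $\delta_0$ be given by Lemma \ref{bar} for $E=E_1$. Fix $0<\delta\le\min\{\delta_0,\rho^2/2\}$ and take $r=\sqrt\delta$. By Dini's theorem, $Q_\e\circ h_t\le E_1$ for small $\e$. Moreover,
\begin{equation}\label{h0}
\Phi(h_0(a,[\phi]))\le\delta,\qquad|\beta(h_0(a,[\phi]))-\Xi(a)|\le r.
\end{equation}

\emph{Step 2: for small $\e$, no $(\e,\delta)$-stationary function satisfies $E_0\le Q_\e\le E_1$.} Otherwise let $u_n$ be such functions, normalized, with $\e_n\to0$. They are bounded in $H^1_0(\Omega)$, and $D_{\e_n}(u_n)\ge\ell$. By Lemma \ref{bar}, the weights \eqref{w} satisfy $\|w_n-1\|_{C^1}\le C\e_n$. So Proposition \ref{one} applies.

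In alternative (1) the limit is a solution with $Q\ge E_0$, which is excluded. In alternative (2), Proposition \ref{known}(1) shows that $\omega_{u_n}\rightharpoonup\delta_{\bar x}$. Then $\Phi(u_n)\to0$, contrary to $\Phi(u_n)\ge\delta$.

\emph{Step 3: the contradiction.} Fix such a small $\e$. The flow $\gamma_t$ of Lemma \ref{def} is odd, so it acts on $\PP$. Consider the open sets
$$\mathcal U_1=\{Q_\e<E_0+1\},\qquad\mathcal U_2=\{\Phi<2\delta\}.$$
Since $\dist(\beta(u),\Xi(\Omega))^2\le\Phi(u)$, the map $\beta$ sends $\mathcal U_2$ into $\mathcal N$. As $Q\le Q_\e$, \eqref{van} shows that the class $\alpha^m\smile\beta^*\xi\in H^{m+j}(\mathcal U_2)$ vanishes on $\mathcal U_1\cap\mathcal U_2$. By the Mayer-Vietoris sequence it extends to a class $\Theta\in H^{m+j}(\mathcal U_1\cup\mathcal U_2)$.

Let $Z=z\times[\PP(Y)]$. All the maps $\gamma_Th_t$ take values in $\mathcal U_1\cup\mathcal U_2$, so
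$$\langle\Theta,(\gamma_Th_0)_*Z\rangle=\langle\Theta,(\gamma_Th_1)_*Z\rangle.$$
The right side is zero, because $h_1$ does not depend on $a$ and $z$ is a reduced class.

On the other hand, the homotopy $\gamma_th_0$ stays in $\{\Phi\le\delta\}\subset\mathcal U_2$. By \eqref{h0}, $\beta h_0$ is homotopic in $\mathcal N$ to $(a,[\phi])\mapsto\Xi(a)$. Also $h_0^*\alpha$ is the pull-back of the generator of $H^1(\PP(Y))$, since $\phi\mapsto\phi_a$ is odd. So the left side equals
$$\langle\alpha^m\smile\beta^*\xi,(h_0)_*Z\rangle=\langle\xi,\Xi_*z\rangle=1.$$
This contradiction shows that $J$ is unbounded on the set of solutions of \eqref{P}.\hfill$\Box$

\end{document}
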